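\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\def\per{\mathbf{Per}}
\def\fin{\mathbf{Fin}}
\def\A{\mathbb A}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\cN{\mathcal N}
\def\cD{\mathcal D}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Periodic beta-expansions in Salem-Chabauty bases]{Periodic beta-expansions of $p$-adic numbers\\ in Salem-Chabauty bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{11A63, 11R06, 37P20}
\keywords{$p$-adic numbers, Salem-Chabauty numbers, beta-expansions, Schmidt's conjecture, discretised rotations}

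\begin{abstract}
We show that $\beta\in\Q_p$ is a Pisot-Chabauty or Salem-Chabauty number if and only if every element of $\Q(\beta)\cap\Z_p$ is a sum of two numbers with eventually periodic beta-expansions. For these bases, every such element acquires an eventually periodic expansion upon adding a number whose expansion is eventually periodic and arbitrarily sparse. For quadratic Salem-Chabauty numbers, almost all orbits of the beta-transformation are periodic.
\end{abstract}
\maketitle

\section{Introduction}
Every real base $\beta>1$ gives rise to the map
$$
x\mapsto\beta x-\lfloor\beta x\rfloor
$$
of the unit interval, and the integer parts removed along the orbit of $x$ are the digits of its \emph{beta-expansion}. By a theorem of Bertrand and Schmidt \cite{Ber,Sch}, all elements of $\Q(\beta)\cap[0,1)$ have eventually periodic expansions when $\beta$ is a Pisot number. Schmidt also showed that only Pisot and Salem numbers can have this property, and he conjectured that all Salem numbers have it.

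Scheicher, Sirvent and Surer \cite{SSS} developed the corresponding theory in $\Z_p$, where Pisot-Chabauty (PC) and Salem-Chabauty (SC) numbers replace Pisot and Salem numbers. Write $\per(\beta)$ and $\fin(\beta)$ for the sets of $p$-adic integers with eventually periodic and with finite expansion. They proved that
\begin{equation}\label{schmidt}
\per(\beta)=\Q(\beta)\cap\Z_p
\end{equation}
holds for PC numbers \cite[Theorem~4.1]{SSS}, and that it can hold only for PC and SC numbers \cite[Theorem~4.4]{SSS}. The validity of \eqref{schmidt} for SC numbers is the $p$-adic form of Schmidt's conjecture.

We know of two kinds of earlier results that bear on the SC case. The first kind enlarges the alphabet. V\'avra \cite{Vav} proved that every algebraic $\beta\in\C$ with $|\beta|>1$ admits some finite alphabet over which all of $\Q(\beta)$ has eventually periodic representations. Akiyama, Thuswaldner and Za\"\i mi \cite{ATZ} found finite alphabets for $\Z[\alpha]$ when all conjugates of $\alpha$ have modulus one, and Jankauskas and Thuswaldner \cite{JT} made such constructions explicit. The second kind concerns the discretised rotation
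\begin{equation}\label{rot}
\Z^2\to\Z^2,\qquad(a,b)\mapsto(b,-\lfloor a+\lambda b\rfloor)\qquad(-2<\lambda<2),
\end{equation}
all of whose orbits are conjectured to be periodic. Bosio and Vivaldi \cite{BV} embedded it into a $p$-adic system when the denominator of $\lambda$ is a power of $p$. Akiyama and Peth\H{o} \cite{AP} proved, for every $\lambda$, that a disc of large radius $R$ contains at least $cR$ periodic orbits, where $c>0$.

In the present article, we obtain a periodicity theorem that covers SC numbers of every degree and has an exact converse. Theorem~\ref{main} states that
$$
\per(\beta)+\per(\beta)=\Q(\beta)\cap\Z_p\quad\Longleftrightarrow\quad\mbox{$\beta$ is a PC or SC number}.
$$
It also shows that \eqref{schmidt} holds up to an arbitrarily sparse error: for these bases and every $z\in\Q(\beta)\cap\Z_p$, there is $y\in\per(\beta)$ with $z+y\in\per(\beta)$ whose non-zero digits have frequency less than any given $\varepsilon>0$. For quadratic SC numbers we prove results with no error term. By Theorem~\ref{quadratic}, almost all orbits of the beta-transformation are periodic, and for odd $p$ almost all rational integers have periodic expansions with balanced digits. It follows that almost all orbits of \eqref{rot} are periodic when the denominator of $\lambda$ is a prime power, which strengthens \cite{AP} for these parameters. Finally, Theorem~\ref{finite} separates the two classes of bases: $\fin(\beta)-\fin(\beta)$ is a group exactly for PC numbers.

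We neither prove nor disprove \eqref{schmidt} itself for any SC number. Already in degree two, a proof would settle the periodicity conjecture for \eqref{rot} at the corresponding parameter.

Section~2 fixes the notation, and Section~3 treats expansions with general digit sets. Our main result, Theorem~\ref{main}, is proved in Section~4. Section~5 deals with periodic orbits and discretised rotations, and Section~6 with finite expansions.

\section{Basic definitions and results}
Let $p$ be a prime and $\A_p=\Z[\frac1p]$. Throughout, $\beta\in\Q_p$ and
$$
q:=|\beta|_p>1,\qquad K:=\Q(\beta)\subset\Q_p.
$$
Thus $q$ is a power of $p$, and $\beta^{-k}\Z_p=q^k\Z_p$. If $\beta$ is algebraic, we write its minimal polynomial over $\Q$ as
$$
\chi(X)=X^n-a_1X^{n-1}-\cdots-a_n.
$$
\begin{defn}
Suppose that $\chi\in\A_p[X]$ and that all roots $\gamma\ne\beta$ of $\chi$ in $\overline{\Q}_p$ satisfy $|\gamma|_p\le1$. Then $\beta$ is a \emph{PC number} if all complex roots of $\chi$ have modulus less than one, and an \emph{SC number} if they all have modulus one.
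\end{defn}
\begin{lem}\label{basic}
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $\beta$ is a root of a monic polynomial with coefficients in $q^{-1}\Z$, and no complex root of $\chi$ has modulus greater than one, then $\beta$ is a PC or SC number.
\item If $\beta$ is a PC or SC number, then all $a_i$ lie in $q^{-1}\Z$, and $|a_1|_p=q$.
\item If $\beta$ is an SC number, then $\beta^{-1}$ is a root of $\chi$.
\end{enumerate}
\end{lem}
\begin{proof}
By Gauss's lemma, the largest $p$-adic absolute value of a coefficient of a monic polynomial is the product of $\max\{1,|\gamma|_p\}$ over its roots $\gamma$. This gives (ii), since $a_1$ is the sum of the roots of $\chi$. In (i) it shows that all roots other than $\beta$ satisfy $|\gamma|_p\le1$. Moreover, $\chi\in\A_p[X]$ because $\A_p$ is integrally closed.

If $\chi$ has a complex root of modulus one, it shares this root with its reciprocal polynomial. As $\chi$ is irreducible, its set of roots is then invariant under inversion. This proves (iii) and completes (i).
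\end{proof}

For the rest of this section, let $\beta$ be an SC number. By Lemma~\ref{basic}, there is an involution $z\mapsto\bar z$ of the field $K$ with $\bar\beta=\beta^{-1}$. The absolute values $|z|_p$ and $|\bar z|_p$ define two places of $K$. Since $\beta$ and $\beta^{-1}$ are both roots of $\chi$, the number $\beta$ is a unit at each of the remaining finite places. For an integer $m\ge1$, put
$$
L_m:=\{z\in K:\ |z|_p\le1,\ |\bar z|_p\le q,\ \mbox{$mqz$ is integral at all remaining finite places}\}.
$$
This fractional ideal contains $\Z$ and is a lattice of rank $n$ in $K\otimes\R$. We use the Euclidean norm
$$
\|z\|:=\Big(\sum_\sigma|\sigma(z)|^2\Big)^{1/2},
$$
where $\sigma$ runs through the $n$ embeddings of $K$ in $\C$. Then $\|\beta z\|=\|z\|$. If $d\in\Q$, then $\|d\|=\sqrt n\,|d|$ and
\begin{equation}\label{energy}
\|\beta z-d\|^2=\|z\|^2-2d\Tr(\beta z)+nd^2,
\end{equation}
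where $\Tr$ is the trace from $K$ to $\Q$.
\begin{expl}
The quadratic SC numbers are the roots $\beta\in\Q_p\setminus\Z_p$ of $X^2+\lambda X+1$ with $\lambda\in\A_p\setminus\Z$ and $-2<\lambda<2$. Here $q$ is the denominator of $\lambda$. A quartic example in $\Q_2$ is the root of $2X^4+X^3+X+2$ with $|\beta|_2=2$.
\end{expl}

\section{Beta-expansions with general digit sets}
A \emph{digit set} is a complete residue system $\cD$ of $q^{-1}\Z$ modulo $\Z$. For $z\in\Z_p$, there is exactly one $d\in\cD$ with $\beta z-d\in\Z_p$. We call $d$ the \emph{digit} of $z$ and put $T_\cD(z):=\beta z-d$. The beta-transformation of \cite{SSS} is $T:=T_\cN$, where
$$
\cN:=\{0,\tfrac1q,\ldots,\tfrac{q-1}q\}.
$$
Its digit is the $p$-adic fractional part $\{\beta z\}_p$. The sequence of digits along the $T$-orbit of $z$ is the \emph{beta-expansion} of $z$.
\begin{lem}\label{words}
Let $\cD_1,\cD_2,\ldots$ be digit sets. Every $z\in\Z_p$ has a unique representation $z=\sum_{i\ge1}d_i\beta^{-i}$ with $d_i\in\cD_i$, obtained by applying $T_{\cD_1},T_{\cD_2},\ldots$ in turn. The map $z\mapsto(d_1,\ldots,d_k)$ induces a bijection from $\Z_p/q^k\Z_p$ to $\cD_1\times\cdots\times\cD_k$.
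\end{lem}
\begin{proof}
After $k$ steps, we arrive at $\beta^kz-\sum_{i\le k}d_i\beta^{k-i}\in\Z_p$, which gives existence. Conversely, every series of this form has its sum in $\Z_p$. If two of them first differ at the index $i$, their sums have distance greater than $q^{-i}$ and at most $q^{1-i}$. The remaining claims follow.
\end{proof}
In particular, every sequence over $\cN$ is the beta-expansion of its value. Hence $\per(\beta)$ and $\fin(\beta)$ are the sets of values of the eventually periodic and of the eventually zero sequences over $\cN$, and $\per(\beta)\subset K\cap\Z_p$.
\begin{lem}\label{perm}
Let $\beta$ be an SC number and $\cD$ a digit set. Then $T_\cD$ permutes each $L_m$. The digit of the preimage of $w\in L_m$ is the unique $d\in\cD$ with $\bar w+d\in\Z_p$. The orbit of every $z\in K\cap\Z_p$ enters some $L_m$.
\end{lem}
\begin{proof}
The map $z\mapsto\beta z-d$ and its inverse preserve the condition at the remaining finite places, and every $z\in K$ satisfies this condition for some $m$. If $w=T_\cD(z)$ and $d$ is the digit of $z$, then
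$$
\bar w+d=\bar z/\beta.
$$
Thus $|\bar w|_p\le\max\{q^{-1}|\bar z|_p,q\}$. This proves the last claim and shows that $T_\cD(L_m)\subset L_m$. If $z\in L_m$, then $\bar w+d\in\Z_p$, so $w$ determines $d$ and $z$. Conversely, given $w\in L_m$, choose $d\in\cD$ with $\bar w+d\in\Z_p$. Then $z=(w+d)/\beta$ lies in $L_m$ and is mapped to $w$.
\end{proof}
The next estimate will be used twice. For the independent digits arising from \eqref{rot}, Vivaldi and Vladimirov \cite{VV} proved a central limit theorem.
\begin{lem}\label{variance}
Let $\beta$ be an SC number. Let $d_1,\ldots,d_k$ be random variables with values in $\Q\cap[-M,M]$, and suppose that there are $\rho\in[-M,M]$ and $\epsilon_i\ge0$ with
$$
\big|\E(d_id_l)-\rho\,\E(d_i)\big|\le\epsilon_i\quad\mbox{for all }i<l.
$$
Then, with a constant $C_0$ depending only on $\beta$,
$$
\E\Big\|\sum_{i=1}^kd_i\beta^{k-i}\Big\|^2\le C_0M^2k+2nk\sum_{i=1}^k\epsilon_i.
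$$
\end{lem}
\begin{proof}
Let $\gamma$ be a complex root of $\chi$. Then $|\gamma|=1$, $\gamma\ne1$, and
$$
\Big|\sum_id_i\gamma^{k-i}\Big|^2=\sum_id_i^2+2\operatorname{Re}\sum_{i<l}d_id_l\gamma^{l-i}.
$$
Since $|\sum_{l=i+1}^k\gamma^{l-i}|\le2/|\gamma-1|$, the expectation is at most $M^2k(1+4/|\gamma-1|)+2k\sum_i\epsilon_i$. Now sum over $\gamma$.
\end{proof}

\section{Periodic beta-expansions}
The \emph{density} of $y\in\per(\beta)$ is the proportion of non-zero digits in a period of its beta-expansion.
\begin{thm}\label{main}
For $\beta\in\Q_p$ with $|\beta|_p>1$, the following are equivalent.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\beta$ is a PC number or an SC number.
\item For every $z\in\Q(\beta)\cap\Z_p$ and every $\varepsilon>0$, there is $y\in\per(\beta)$ of density less than $\varepsilon$ such that $z+y\in\per(\beta)$.
\item $\per(\beta)+\per(\beta)=\Q(\beta)\cap\Z_p$.
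\item For some $k$, the number $1$ and infinitely many other integers are sums of $k$ elements of $\per(\beta)\cup-\per(\beta)$.
\end{enumerate}
\end{thm}
The essential point is that (ii) holds for SC numbers. We prepare its proof with two lemmas, in both of which $\beta$ is an SC number.

Put $T_0:=T_\cN$ and $T_1:=T_{-\cN}$. A \emph{path} is a sequence of points of $\Z_p$, each obtained from the previous one by $T_0$ or $T_1$. Its digits lie in $\cN\cup-\cN\subset(-1,1)$. Call $z$ \emph{branching} if $\{\beta z\}_p\ne0$. At a branching point, the two available digits are $\{\beta z\}_p\ge1/q$ and $\{\beta z\}_p-1\le-1/q$, and $T_1(z)=T_0(z)+1$. At any other point, $T_0(z)=T_1(z)=\beta z$.

The first lemma chooses digits that reduce an invariant norm, a principle also used in \cite{JT}. The difficulty here is that only two digits are available, and only at branching points.
\begin{lem}\label{steer}
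There are constants $R_0$ and $C_1$ such that every $z\in K\cap\Z_p$ is joined to a point of norm at most $R_0$ by a path with at most $C_1\|z\|$ non-zero digits.
\end{lem}
\begin{proof}
A step with digit $0$ preserves $\|z\|$ and multiplies $|z|_p$ by $q$. So finitely many such steps lead from any $z\ne0$ to a branching point. It therefore suffices to find $c>0$ and $R_0$ such that each branching $z$ with $\|z\|>R_0$ is joined, in at most $n$ steps, to a point $z'$ with $\|z'\|\le\|z\|-c$. Then we can take $C_1=n/c$.

Since $\beta\notin\Z_p$, at least one of $w$ and $w+1$ is branching for each $w\in\Z_p$. Hence there is a path $z=z_0,z_1,\ldots,z_{n-1}$ consisting of branching points. Put $\tau_i:=\Tr(\beta z_i)$. Then $|\tau_i-\Tr(\beta^{i+1}z)|\le n^2$. The trace form is non-degenerate, so there is $\kappa>0$ such that $\max_{1\le i\le n}|\Tr(\beta^iw)|\ge2\kappa\|w\|$ for all $w\in K$. For large $R_0$, it follows that $\max_i|\tau_i|\ge\kappa\|z\|$.

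Define
$$
u_i:=(2q+1)^{i+1-n}\kappa\|z\|\qquad(0\le i<n),
$$
and let $i$ be the least index with $|\tau_i|\ge u_i$. Then $\sum_{l<i}|\tau_l|\le u_i/(2q)$. Follow the path up to $z_i$, and then take the digit that has the sign of $\tau_i$. By \eqref{energy}, the resulting point $z'$ satisfies
$$
\|z'\|^2\le\|z\|^2+2\sum_{l<i}|\tau_l|-\frac2q|\tau_i|+n^2\le\|z\|^2-\frac{u_0}q+n^2.
$$
Put $c:=\kappa(2q+1)^{1-n}/(4q)$, so that $u_0/q=4c\|z\|$. For large $R_0$, we obtain $\|z'\|^2\le\|z\|^2-2c\|z\|$, and hence $\|z'\|\le\|z\|-c$.
\end{proof}
We cannot rule out that a $T$-orbit escapes at linear speed. The second lemma shows that rare random applications of $T_1$ prevent this. The use of entropy increments to obtain almost invariant distributions is borrowed from the theory of random walks (\emph{cf.}~\cite{KV,BDKY}).
\begin{lem}\label{slow}
Let $b\in L_m$ and $0<\theta\le\frac12$. Let $\omega_1,\omega_2,\ldots\in\{0,1\}$ be independent random variables, each equal to $1$ with probability $\theta$. If $x_0:=b$ and $x_i:=T_{\omega_i}(x_{i-1})$, then $\E\|x_t\|=o(t)$ as $t\to\infty$.
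\end{lem}
\begin{proof}
By Lemma~\ref{perm}, the map $U:=T_1T_0^{-1}$ permutes $L_m$. The digit of $T_0^{-1}(w)$ is $\eta(w):=\{-\bar w\}_p$. Thus
\begin{equation}\label{U}
\eta(w+1)=\eta(w),\qquad
U(w)=\begin{cases}w+1,&\mbox{if }\eta(w)\ne0;\\ w,&\mbox{if }\eta(w)=0.\end{cases}
\end{equation}
Put $w_i:=T_0(x_{i-1})$, so that $x_i=U^{\omega_i}(w_i)$. Let $\mu_i$ and $\nu_i$ be the laws of $x_i$ and $w_i$, and let $\Delta_i$ be the $\ell^1$-distance between $\nu_i$ and $U_*\nu_i$.

\smallskip
First we show that $\Delta_i$ is small on average. We have $\mu_i=(1-\theta)\nu_i+\theta U_*\nu_i$. Since $T_0$ and $U$ are injective, the measures $\mu_{i-1}$, $\nu_i$ and $U_*\nu_i$ have the same Shannon entropy $H$. Writing $D$ for the relative entropy and using Pinsker's inequality, we get
$$
H(\mu_i)-H(\mu_{i-1})=(1-\theta)D(\nu_i\,\|\,\mu_i)+\theta D(U_*\nu_i\,\|\,\mu_i)\ge\frac\theta2(1-\theta)^2\Delta_i^2\ge\frac\theta8\Delta_i^2.
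$$
As $\|x_t\|\le\|b\|+t\sqrt n$, the measure $\mu_t$ is supported on $O(t^n)$ points. So $\sum_{i\le t}\Delta_i^2=O(\log t)$, and the Cauchy-Schwarz inequality gives
\begin{equation}\label{delta}
\sum_{i\le t}\Delta_i=o(t).
\end{equation}

Next we consider the digits $d_i:=\beta x_{i-1}-x_i$. Let $h:=(q-1)/(2q)$ be the mean of $\cN$, and put $\rho:=(1-2\theta)h$. We claim that
\begin{equation}\label{corr}
\big|\E(d_id_l)-\rho\,\E(d_i)\big|\le q^{l-i}\Delta_i\quad\mbox{for }i<l.
\end{equation}
Condition on $\omega_i,\ldots,\omega_l$. This does not change the law of $w_i$, and it makes $d_i=f(w_i)$ and $d_l=g(w_i)$ functions of $w_i$, bounded by $1$. Here $f(w)=0$ if $\eta(w)=0$, and $f(w)=\eta(w)-\omega_i$ otherwise. In particular, $f\circ U=f$.

Put $Q:=q^{l-i}$. If $\eta(w)\ne0$, then by \eqref{U} the points $U^{\omega_i}(U^j(w))=w+j+\omega_i$ with $0\le j<Q$ represent all classes of $\Z_p/Q\Z_p$. By Lemma~\ref{words}, the values $g(U^j(w))$ are then equidistributed in $(-1)^{\omega_l}\cN$. Consequently, for every $w\in L_m$,
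$$
\frac1Q\sum_{j=0}^{Q-1}(fg)(U^j(w))=(-1)^{\omega_l}h\,f(w).
$$
The integrals of $(fg)\circ U^j$ and of $fg$ with respect to $\nu_i$ differ by at most $j\Delta_i$. Hence
$$
\Big|\int fg\,d\nu_i-(-1)^{\omega_l}h\int f\,d\nu_i\Big|\le Q\Delta_i.
$$
Averaging over $\omega_i,\ldots,\omega_l$ yields \eqref{corr}, because $\omega_l$ is independent of $d_i$.

\smallskip
Finally, fix $k$ and put $S_j:=\sum_{i=1}^kd_{jk+i}\beta^{k-i}$, so that $x_{(j+1)k}=\beta^kx_{jk}-S_j$. By Lemma~\ref{variance}, \eqref{corr} and \eqref{delta},
$$
\sum_{j=0}^{r-1}\E\|S_j\|^2\le C_0rk+2nkq^k\sum_{i\le rk}\Delta_i=C_0rk+o(r)\qquad(r\to\infty).
$$
Therefore
$$
\E\|x_{rk}\|\le\|b\|+\sum_{j=0}^{r-1}\E\|S_j\|\le r\sqrt{C_0k}+o(r).
$$
One step changes the norm by at most $\sqrt n$, so $\limsup_t\E\|x_t\|/t\le\sqrt{C_0/k}$. Since $k$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
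(i)$\Rightarrow$(ii). For a PC number, \cite[Theorem~4.1]{SSS} states that \eqref{schmidt} holds, and we take $y=0$. Let $\beta$ be an SC number, and choose $0<\theta\le\frac12$ with $2\theta<\varepsilon$. By Lemmas~\ref{perm} and~\ref{steer}, there is an $m$ for which a path leads from $z$ into the finite set
$$
B:=\{b\in L_m:\|b\|\le R_0\}.
$$

Let $b\in B$, and consider the random path of Lemma~\ref{slow}. For large $t$,
$$
\E\big(\omega_1+\cdots+\omega_t+C_1\|x_t\|\big)\le2\theta t.
$$
Choose an outcome for which the quantity in brackets is at most $2\theta t$, and continue the path from $x_t$ back to $B$ by Lemma~\ref{steer}. We obtain a path from $b$ to a point of $B$ that has length at least $t$ and at most $2\theta t$ negative digits. Fix one such path for each $b\in B$.

Starting from $z$, go to $B$ and then follow the fixed paths for ever. Since $B$ is finite, the resulting digit sequence $(d_i)$ is eventually periodic, and the proportion of negative digits in a period is at most $2\theta$. All points of the path lie in $\Z_p$, so $z=\sum_id_i\beta^{-i}$. By Lemma~\ref{words},
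$$
y:=\sum_{i\ge1}\max\{-d_i,0\}\beta^{-i}\quad\mbox{and}\quad z+y=\sum_{i\ge1}\max\{d_i,0\}\beta^{-i}
$$
are beta-expansions. Both are eventually periodic, and $y$ has density at most $2\theta$.

\smallskip
(ii)$\Rightarrow$(iii). Let $s:=\sum_{i\ge1}\frac{q-1}q\beta^{-i}\in K\cap\Z_p$. The map $d\mapsto\frac{q-1}q-d$ permutes $\cN$, so $s-\per(\beta)=\per(\beta)$. Given $z\in K\cap\Z_p$, choose $y\in\per(\beta)$ with $z-s+y\in\per(\beta)$. Then $z=(z-s+y)+(s-y)$ lies in $\per(\beta)+\per(\beta)$. The opposite inclusion is clear.

\smallskip
(iii)$\Rightarrow$(iv). Take $k=2$.

\smallskip
(iv)$\Rightarrow$(i). We adapt the proof of \cite[Theorem~4.4]{SSS}. Each of the integers $t$ in question has a representation $t=\sum_{i\ge1}e_i\beta^{-i}$ with an eventually periodic sequence of $e_i\in q^{-1}\Z\cap[-k,k]$. For $t=1$, with preperiod $r$ and period $\ell\ge1$, this gives
$$
\beta^{r+\ell}-\sum_{i=1}^{r+\ell}e_i\beta^{r+\ell-i}=\beta^r-\sum_{i=1}^re_i\beta^{r-i}.
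$$
So $\beta$ is a root of a monic polynomial with coefficients in $q^{-1}\Z$. Suppose that $\chi$ has a complex root $\gamma$ with $|\gamma|>1$. An eventually periodic series sums to the same rational function of the base in $\Q_p$ and in $\C$. Hence $t=\sum_ie_i\gamma^{-i}$ and $|t|\le k/(|\gamma|-1)$, which cannot hold for infinitely many $t$. Now Lemma~\ref{basic}~(i) applies.
\end{proof}
\begin{rem}
By Theorem~\ref{main}, an SC number satisfies \eqref{schmidt} if and only if $\per(\beta)$ is closed under addition. Moreover, for any base, if a bounded number of summands from $\per(\beta)$ suffices to represent all of $\Q(\beta)\cap\Z_p$, then two summands suffice.
\end{rem}

\section{Periodic orbits and discretised rotations}
In this section, the digit set $\cD$ is kept fixed along the orbit. Implied constants may depend on $\beta$, $\cD$ and $m$, and $R$ tends to infinity. By Lemma~\ref{perm}, the lattice $L_m$ splits into periodic orbits and two-sided infinite orbits of $T_\cD$.

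Akiyama and Peth\H{o} \cite{AP} bound the number of infinite orbits of \eqref{rot} by counting the points that leave a disc in one step. We consider about $\log R$ steps at once, which lets us exploit cancellation among the digits.
\begin{thm}\label{flux}
Let $\beta$ be an SC number of degree $n$. The number $I(R)$ of infinite orbits of $T_\cD$ in $L_m$ that meet the ball $\|z\|\le R$ satisfies
$$
I(R)=O\big(R^{n-1}/\sqrt{\log R}\,\big).
$$
\end{thm}
\begin{proof}
Put $k:=\lfloor\log R/\log q\rfloor$. For large $R$, any $k$ or fewer steps change the norm by at most $R/2$. Define
$$
\varphi(w):=\max\big\{0,\min\{1,2-\|w\|/R\}\big\}.
$$
Let $z$ lie on an infinite orbit, with $\|z\|\le R$. Then $\varphi(T_\cD^jz)\ge\frac12$ for $0\le j<k$. The points $T_\cD^jz$ are distinct elements of a lattice, so $\varphi(T_\cD^jz)=0$ for large $j$. By telescoping,
$$
\sum_{j\ge0}\big|\varphi(T_\cD^{j+k}z)-\varphi(T_\cD^jz)\big|\ge\sum_{j=0}^{k-1}\varphi(T_\cD^jz)\ge\frac k2.
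$$
Distinct orbits are disjoint, $\varphi(w)=\varphi(\beta^kw)$, and $\varphi$ has Lipschitz constant $1/R$. Hence
\begin{equation}\label{cross}
\frac k2I(R)\le\sum_{w\in L_m}\big|\varphi(T_\cD^kw)-\varphi(w)\big|\le\frac1R\sum_{\substack{w\in L_m\\ \|w\|\le3R}}\Big\|\sum_{i=1}^kd_i(w)\beta^{k-i}\Big\|,
\end{equation}
where $d_1(w),\ldots,d_k(w)$ are the first $k$ digits of $w$.

The homomorphism $L_m/q^kL_m\to\Z_p/q^k\Z_p$ is surjective. So, by Lemma~\ref{words}, the points of $L_m$ with prescribed first $k$ digits form $q^{k(n-1)}$ cosets of $q^kL_m$. Since $q^k\le R$, each coset has $O(R^n/q^{kn})$ points of norm at most $3R$. Thus every word of $\cD^k$ occurs $O(R^n/q^k)$ times in the last sum. Lemma~\ref{variance}, applied to independent uniform digits, shows that the mean of $\|\sum_id_i\beta^{k-i}\|$ over $\cD^k$ is $O(\sqrt k)$. The right side of \eqref{cross} is therefore $O(R^{n-1}\sqrt k)$.
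\end{proof}
For $n=2$, we combine this with reversibility, as in \cite{AP}.
\begin{thm}\label{quadratic}
Let $\beta$ be a quadratic SC number and $\cD$ any digit set, for instance $\cN$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Among the orbits of $T_\cD$ in $L_m$ that meet the ball $\|z\|\le R$, the proportion of periodic ones is $1-O(1/\sqrt{\log R})$.
\item For all but $O(R/\sqrt{\log R})$ integers $t\in[-R,R]$, the expansion of $t(1-\beta^{-1})$ with digits in $\cD$ is purely periodic.
\item Suppose that $\cD=-\cD$, for instance that $p$ is odd and $\cD=q^{-1}\Z\cap(-\frac12,\frac12)$. Then all but $O(R/\sqrt{\log R})$ integers $t\in[-R,R]$ have a purely periodic expansion with digits in $\cD$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $J$ be an involution of $L_m$ with $T_\cD JT_\cD=J$. If $J$ fixes both $z$ and $T_\cD^jz$, then $T_\cD^jz=JT_\cD^jz=T_\cD^{-j}z$, that is, $T_\cD^{2j}z=z$. So an infinite orbit contains at most one fixed point of $J$, and a periodic orbit at most two. By Theorem~\ref{flux}, only $O(R/\sqrt{\log R})$ fixed points of norm $O(R)$ are not periodic.

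The map $G(z):=-\bar z/\beta$ is an involution of $L_m$. If $T_\cD(z)=\beta z-d$, then $G(T_\cD z)=(G(z)+d)/\beta$. As $G(z)\in\Z_p$, it follows that $T_\cD GT_\cD=G$. The points $t(1-\beta^{-1})$ with $t\in\Z$ lie in $L_m$ and are fixed by $G$, which proves (ii). These points also show that at least $cR$ orbits meet the ball, for some $c>0$. So (i) follows from Theorem~\ref{flux}.

If $\cD=-\cD$, then $0\in\cD$, and $T_\cD$ commutes with $z\mapsto-z$. Hence $J:=-T_\cD G$ is an involution with $T_\cD JT_\cD=J$. For $t\in\Z$, we have $J(t)=-T_\cD(-t/\beta)=t$. This proves (iii).
\end{proof}
\begin{cor}\label{rotation}
Let $\lambda\in(-2,2)$ be a rational number whose denominator is a prime power $q>1$. Among the orbits of \eqref{rot} that meet $[-R,R]^2$, the proportion of periodic ones is $1-O(1/\sqrt{\log R})$. The point $(t,t)$ is periodic for all but $O(R/\sqrt{\log R})$ integers $t\in[-R,R]$.
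\end{cor}
\begin{proof}
Let $\beta$ be the SC number with $\beta^2+\lambda\beta+1=0$. The linear map $\psi(a,b):=a\beta^{-1}-b$ embeds $\Z^2$ into $L_1$ (\emph{cf.}~\cite{BV}). Since $\beta\psi(a,b)=a+\lambda b+b\beta^{-1}$, we have
$$
T(\psi(a,b))=\lfloor a+\lambda b\rfloor+b\beta^{-1}=\psi(b,-\lfloor a+\lambda b\rfloor).
$$
The map \eqref{rot} is a bijection, so $\psi$ takes its orbits to orbits of $T$. Moreover, $\psi(t,t)=-t(1-\beta^{-1})$. The claims now follow as in the proof of Theorem~\ref{quadratic}.
\end{proof}
\begin{rem}
Theorem~\ref{quadratic}~(i) counts orbits and not points, since we have no control over the time that an infinite orbit spends in a ball. The argument is confined to degree two, because the fixed points of $G$ form a group of rank $n/2$, which is smaller than $n-1$ for $n\ge4$.
\end{rem}

\section{Finite beta-expansions}
By \cite[Theorem~5.4]{SSS}, the equality $\fin(\beta)=\A_p[\beta^{-1}]\cap\Z_p$ holds exactly when $\beta$ is a PC number, its minimal polynomial satisfies
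\begin{equation}\label{dominant}
|a_i|_p<|a_1|_p\quad\mbox{for }2\le i\le n,
\end{equation}
and the shift radix system with parameter $-(a_n,\ldots,a_1)$ has the finiteness property. For differences of finite expansions, the last condition is not needed.
\begin{thm}\label{finite}
Let $\beta\in\Q_p$ with $q=|\beta|_p>1$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The set $\fin(\beta)-\fin(\beta)$ is an additive group if and only if $\beta$ is a PC number. In this case it equals $(q\beta)^{-1}\Z[\beta^{-1}]$.
\item $\fin(\beta)-\fin(\beta)=\A_p[\beta^{-1}]\cap\Z_p$ if and only if $\beta$ is a PC number satisfying \eqref{dominant}.
\end{enumerate}
\end{thm}
The sufficiency in (i) is the arithmetic counterpart of the tiling theorem of Steiner and Thuswaldner \cite{ST} for the expanding number $\beta^{-1}$; see also \cite{HKL} for algebraic integers. For that part, our contribution is only a short direct proof. Like the proofs in \cite{GH,LW,ST}, it studies the extrema of a trigonometric polynomial fixed by a transfer operator.
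\begin{lem}\label{round}
Let $\beta$ be a PC number, and put $\ell(\mathbf x):=a_nx_1+\cdots+a_1x_n$. Every $\mathbf x\in\Z^n$ can be taken to $\mathbf0$ by finitely many steps of the form
$$
\mathbf x\mapsto(x_2,\ldots,x_n,y),\qquad y\in\{\lfloor\ell(\mathbf x)\rfloor,\lceil\ell(\mathbf x)\rceil\}.
$$
\end{lem}
\begin{proof}
Up to a bounded error, a step is multiplication by the companion matrix of $\chi$, whose spectral radius is less than one. So the set of points reachable from a given point is finite. Choose $y$ at random with mean $\ell(\mathbf x)$, and let $\mu$ be a stationary probability measure of the resulting Markov chain on this set. It suffices to show that $\mu$ is concentrated at $\mathbf0$. Equivalently, we show that the minimum of
$$
f(\xi):=\sum_{\mathbf x}\mu(\mathbf x)\cos(2\pi\,\xi\cdot\mathbf x)\qquad(\xi\in\R^n)
$$
is $f(0)=1$.

Put $s(u):=(\sin(\pi u)/(\pi u))^2$ and $s(0):=1$. An integer $y$ is chosen with probability $\max\{0,1-|y-\ell(\mathbf x)|\}$. So Poisson summation gives
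$$
\E\,e^{2\pi iuy}=\sum_{j\in\Z}s(u+j)\,e^{2\pi i(u+j)\ell(\mathbf x)},\qquad\sum_{j\in\Z}s(u+j)=1.
$$
Identify $\xi$ with $\xi_1+\xi_2X+\cdots+\xi_nX^{n-1}\in\R[X]/(\chi)$. Then stationarity yields
$$
f(\xi)=\sum_{j\in\Z}s(\xi_n+j)\,f\big(X(\xi+jX^{n-1})\big).
$$
Let $Z$ be the non-empty closed set on which $f$ attains its minimum. It follows that
\begin{equation}\label{inv}
\xi\in Z,\quad j\in\Z,\quad\xi_n+j\notin\Z\setminus\{0\}\quad\Longrightarrow\quad X(\xi+jX^{n-1})\in Z.
\end{equation}
If $Z$ contains an integer vector, we are done. Otherwise, note that for $\xi_n\in\Z$ the choice $j=-\xi_n$ takes $\xi$ to $(0,\xi_1,\ldots,\xi_{n-1})$. Hence there is $\xi^{(0)}\in Z$ with $\xi^{(0)}_n\notin\Z$.

Fix a $\Q$-linear map $\phi:\R\to\Q$ with $\phi(1)=1$. For a root $\gamma\in\overline{\Q}_p$ of $\chi$, put $\xi[\gamma]:=\sum_i\phi(\xi_i)\gamma^{i-1}$. Then $(X\xi)[\gamma]=\gamma\,\xi[\gamma]$. Define
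$$
\xi^{(k+1)}:=X(\xi^{(k)}+j_kX^{n-1})
$$
as follows. Choose $j_0\in\{0,1\}$ with $|\xi^{(0)}[\beta]+j_0\beta^{n-1}|_p\ge q^{n-1}$. For $k\ge1$, let $j_k=-\xi^{(k)}_n$ if this is an integer, and $j_k=0$ otherwise. By \eqref{inv}, all $\xi^{(k)}$ lie in $Z$.

By induction, $|\xi^{(k)}[\beta]|_p\ge q^{n-1+k}$ for $k\ge1$, whereas $|\xi^{(k)}[\gamma]|_p$ is bounded for the other roots $\gamma$. Lagrange interpolation gives
$$
\phi(\xi^{(k)}_n)=\sum_{\chi(\gamma)=0}\frac{\xi^{(k)}[\gamma]}{\chi'(\gamma)},
$$
so $|\phi(\xi^{(k)}_n)|_p\to\infty$. For all large $k$, we therefore have $\xi^{(k)}_n\notin\Z$ and $\xi^{(k+1)}=X\xi^{(k)}$. The complex roots of $\chi$ lie in the open unit disc, so $\xi^{(k)}\to0$ in $\R^n$. Thus $0\in Z$.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{finite}]
The set $\fin(\beta)-\fin(\beta)$ consists of the finite sums $\sum_{i\ge1}e_i\beta^{-i}$ with $e_i\in q^{-1}\Z\cap(-1,1)$. It generates the group $\mathcal M:=(q\beta)^{-1}\Z[\beta^{-1}]$.

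\smallskip
(i) Let $\beta$ be a PC number and $z\in\mathcal M$. Write $z=\sum_{i\ge1}f_i\beta^{-i}$ as a finite sum with $f_i\in q^{-1}\Z$. For any finitely supported sequence of integers $g_i$ with $g_i=0$ for $i\le0$, we have
$$
z=\sum_{i\ge1}e_i\beta^{-i},\qquad e_i:=f_i+g_i-a_1g_{i-1}-\cdots-a_ng_{i-n}\in q^{-1}\Z.
$$
Choose $g_i$ recursively as the floor or the ceiling of $a_1g_{i-1}+\cdots+a_ng_{i-n}-f_i$, so that $|e_i|<1$. Once the $f_i$ have become zero, Lemma~\ref{round} allows us to make these choices in such a way that the $g_i$ eventually vanish. Hence $z\in\fin(\beta)-\fin(\beta)$.

Conversely, suppose that $\fin(\beta)-\fin(\beta)=\mathcal M$, and let $t\in\Z$. Then $t\beta^{-1}\in\mathcal M$, so $t=e_0+e_1\beta^{-1}+\cdots+e_r\beta^{-r}$ with $e_i\in q^{-1}\Z\cap(-1,1)$. This forces $e_0\in\Z_p$, that is, $e_0=0$. Thus $\Z\subset\fin(\beta)-\fin(\beta)$, and $\beta$ is a PC or SC number by Theorem~\ref{main}. In the SC case, take $t=1$ and $e_r\ne0$. Conjugation gives $1=e_1\beta+\cdots+e_r\beta^r$. This is impossible, because $|e_r\beta^r|_p>q^r$, while all other terms have $p$-adic absolute value at most $q^r$.

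\smallskip
(ii) By (i), it remains to decide for which PC numbers $\mathcal M=\A_p[\alpha]\cap\Z_p$, where $\alpha:=\beta^{-1}$. Since $\beta=a_1+a_2\alpha+\cdots+a_n\alpha^{n-1}$, the number $q\beta$ is a unit of both $\A_p[\alpha]$ and $\Z_p$. So the equality is equivalent to $\Z[\alpha]=\A_p[\alpha]\cap\Z_p$, and hence to the injectivity of
$$
\Z[\alpha]/p\Z[\alpha]\to\Z_p/p\Z_p.
$$
By Lemma~\ref{basic}~(ii), the polynomial $P:=q(1-a_1X-\cdots-a_nX^n)$ has integer coefficients, and its linear coefficient is prime to $p$. Thus $\Z[\alpha]\cong\Z[X]/(P)$, and the dimension of $\Z[\alpha]/p\Z[\alpha]$ over $\mathbb F_p$ is the degree of $P$ modulo $p$. This degree is one if and only if \eqref{dominant} holds.
\end{proof}

\end{document}
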